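\documentclass[11pt,a4paper]{llncs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\title{A Short Proof of the Lexicographical Improvement Property
of Bottleneck Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harks, Klimm and M\"ohring proved that, in a bottleneck congestion
game, a deviation that benefits every member of a coalition
lexicographically decreases two sorted vectors: that of the private
costs, and that of the costs of all player--facility pairs. We give a
direct proof that handles both vectors with one chain of inequalities.
It inspects only the entries that are large \emph{after} the
deviation, and it needs no lemma and no case distinction.

The same proof applies when demands are splittable. Brief additional
arguments then give strong Nash equilibria for lower semicontinuous
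costs, and approximate ones for all non-decreasing costs.
\end{abstract}

\section{Introduction}

A pure Nash equilibrium protects a state of a game against players who
act alone. If players can agree on a joint change of strategies, one
asks for more. Aumann~\cite{Aumann} called a state a \emph{strong Nash
equilibrium} (SNE) if no group has a joint change from which all of
its members gain. Many games have no such state. To show that a finite
game has one, it suffices to find a quantity that drops whenever a
group makes such a change.

Harks, Klimm and M\"ohring~\cite{HKM09,HKM13} took this quantity to be
a vector, sorted from its largest entry to its smallest and compared
lexicographically. A game that admits such a vector has the
\emph{lexicographical improvement property} (LIP). Their main theorem
concerns \emph{bottleneck congestion games}. Here each player selects
a set of facilities, a facility gets no cheaper when it gains users,
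and a player pays for the dearest facility she has selected. Examples
are machine scheduling and routing in which the worst link determines
the quality of a path. The theorem says that all these games have the
LIP, and it names two vectors that witness this.

\subsection{Our Results}

We give a shorter proof of this theorem \cite[Theorem~3]{HKM09}, for
both vectors and with no additional assumption
(Theorem~\ref{thm:main}).

Let $t$ be the highest cost in the coalition before it moves. The
proof in~\cite{HKM09} divides the entries of the vector according to
whether their \emph{old} value is at least $t$. It shows by
contradiction that the high entries do not rise, and by a second
contradiction that the low entries stay below $t$. It then combines
the two claims, and goes through the scheme again for the other
vector.

We keep the threshold, but select entries by their \emph{new} value.
An entry that is at least $t$ after the move is the cost of a facility
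that no deviator uses, so it was at least as large before. This is the
only claim needed. The entries that end below $t$ are never examined,
and counting the others gives a position at which the sorted vector
drops.

For splittable demands the proof is unchanged
(Theorem~\ref{thm:split}). We obtain an SNE in these games by
minimizing the sorted private costs directly
(Theorem~\ref{thm:exist}). This replaces the detour in~\cite{HKM09}
through an order on cost--load pairs. For approximate SNE, rounding
the costs replaces the estimates on high powers used there
(Theorem~\ref{thm:approx}).

\subsection{Related Work}

Congestion games with additive costs are due to
Rosenthal~\cite{Rosenthal}. Monderer and Shapley~\cite{MS} developed
the theory of potentials, and Holzman and Law-Yone~\cite{HL} carried
it over to coalitions. When each player uses one facility, sorted cost
vectors were used for pure equilibria by Even-Dar et al.~\cite{EKM}
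and Fabrikant et al.~\cite{FPT}, and for SNE by Andelman et
al.~\cite{AFM}. Banner and Orda~\cite{BO} proved that bottleneck
routing games have pure equilibria, with and without splitting. For
the computation of SNE, see Harks et al.~\cite{HHKS}.

Apart from~\cite{HKM09,HKM13}, the closest work is that of
Kukushkin~\cite{Kuk}. He proves acyclicity of coalitional improvements
and existence of SNE in a wider class of games, where the value of a
facility may also depend on the actions of its users. As we recall his
argument, it shows that every player hurt by a move ends up better off
than some deviator was before, and then appeals to a property of the
leximin order. That property is essentially the description of the
multiset order by Dershowitz and Manna~\cite{DM}. We also recall that
he allows compact strategy sets and semicontinuous utilities, so we do
not claim the statement of Theorem~\ref{thm:exist} as new. Of
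\cite{HKM13} and~\cite{Kuk} we have consulted only the abstracts; our
detailed comparison is with~\cite{HKM09}.

The earlier proofs are elementary too, and we share with them the
observation that a facility can become dearer only if a deviator uses
it. What we contribute is a shorter way from this observation to the
theorem, covering both vectors at once and leaving no separate fact
about the order to be proved. The successive minimization behind
Theorem~\ref{thm:exist} is classical; Schmeidler~\cite{Sch} used it
for the nucleolus.

\section{Preliminaries}

A game $G=(N,X,\pi)$ has players $N=\{1,\dots,n\}$, a non-empty set of
profiles $X=X_1\times\dots\times X_n$, and private costs
$\pi_i:X\to\R_+$. It is \emph{finite} if $X$ is finite. A pair $(x,y)$
of profiles is an \emph{improving move} of a non-empty coalition
$S\subseteq N$ if $y_i=x_i$ for $i\notin S$ and $\pi_i(y)<\pi_i(x)$
for $i\in S$. An SNE is a profile at which no improving move starts.

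The improving moves are the arcs of the \emph{improvement graph}
on~$X$. The game has the \emph{strong finite improvement property}
(SFIP) if there is no infinite sequence of consecutive improving
moves. A \emph{generalized strong ordinal potential} is a real
function on $X$ that strictly decreases along every improving move.

\begin{definition}[Sorted lexicographical order]
For $a\in\R_+^q$, let $\tilde a_r$ be the $r$-th largest entry of $a$,
counted with multiplicity. In other words,
\begin{equation}\label{eq:rank}
\tilde a_r\ge\theta\quad\Longleftrightarrow\quad
\text{at least $r$ entries of $a$ are at least $\theta$.}
\end{equation}
We write $a\prec b$ if $\tilde a\ne\tilde b$ and
$\tilde a_r<\tilde b_r$ at the first position $r$ where they differ.
\end{definition}

\begin{definition}[LIP]
A game has the LIP for $v:X\to\R_+^q$ if $v(y)\prec v(x)$ for every
improving move $(x,y)$. It has the LIP if this holds for some $q$
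and~$v$.
\end{definition}

The role of the LIP is explained by \cite[Theorem~1]{HKM09}, which we
restate and prove in the appendix. Our proof of the main theorem does
not use it.

\begin{proposition}\label{prop:equiv}
For a finite game, the following are equivalent: (i)~the SFIP;
(ii)~the improvement graph is acyclic; (iii)~there is a generalized
strong ordinal potential; (iv)~the LIP; (v)~there is such a potential
of the form $\sum_{k=1}^q v_k(x)^M$ with $v:X\to\R_+^q$ and $M\in\N$.
In~(v) one may take any $v$ for which the LIP holds and any
sufficiently large~$M$.
\end{proposition}

\section{Bottleneck Congestion Games}

\begin{definition}[Bottleneck congestion game]
Let $F$ be a finite non-empty set of facilities, and let each $X_i$ be
a non-empty family of subsets of $F$. Player $i$ \emph{uses} $f$ in
$x$ if $f\in x_i$, and $\mathcal N_f(x)$ is the set of users of $f$.
Each facility has a cost $c_f:X\to\R_+$ such that
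\[
\mathcal N_f(y)\subseteq\mathcal N_f(x)\quad\Longrightarrow\quad
c_f(y)\le c_f(x).
\]
For $i\in N$ and $f\in F$, put
\begin{equation}\label{eq:costs}
\psi_{i,f}(x)=
\begin{cases}
c_f(x)&\text{if $i$ uses $f$ in $x$,}\\
0&\text{otherwise,}
\end{cases}
\qquad\qquad
\pi_i(x)=\max_{f\in F}\psi_{i,f}(x).
\end{equation}
Then $(N,X,\pi)$ is a \emph{bottleneck congestion game}.
\end{definition}

This is the model of~\cite{HKM09}. The further axiom listed there,
that $c_f$ depends only on the set of users, follows from
monotonicity. We say that the entries $\pi_i$ and $\psi_{i,f}$
\emph{belong to} player~$i$.

\begin{theorem}[Harks, Klimm and M\"ohring]\label{thm:main}
Every bottleneck congestion game has the LIP for $\pi$ and for $\psi$.
\end{theorem}

\begin{proof}
Let $v$ be $\pi$ or $\psi$, let $(x,y)$ be an improving move of $S$,
and put $t=\max_{j\in S}\pi_j(x)$. In $y$, all members of $S$ pay less
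than $t$; in particular, $t>0$.

Take an entry $v_k(y)\ge t$, belonging to player $i$. By
\eqref{eq:costs}, it is the cost of a facility $f$ that $i$ uses
in~$y$. No member of $S$ uses so expensive a facility in~$y$. Hence
$i\notin S$, so $i$ already used $f$ in $x$, and $f$ has gained no
user. Therefore
\[
v_k(x)\ \ge\ c_f(x)\ \ge\ c_f(y)\ =\ v_k(y).
\]

Let $h\ge0$ be the number of such entries. They are the $h$ largest of
$v(y)$, none belongs to a member of $S$, and each is at least as large
in $v(x)$. By the choice of $t$, the vector $v(x)$ also has an entry
equal to $t$ that does belong to a member of $S$. So \eqref{eq:rank}
gives
\[
\tilde v_r(y)\le\tilde v_r(x)\quad\text{for }r\le h,
\qquad\qquad
\tilde v_{h+1}(y)<t\le\tilde v_{h+1}(x),
\]
and thus $v(y)\prec v(x)$.\qed
\end{proof}

With Proposition~\ref{prop:equiv} we recover the consequences drawn
in~\cite{HKM09}.

\begin{corollary}
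Every bottleneck congestion game has the SFIP and hence an SNE. For
large $M$, both $\sum_i\pi_i^M$ and $\sum_{i,f}\psi_{i,f}^M$ are
generalized strong ordinal potentials.
\end{corollary}

\section{Infinite Strategic Games}

\subsection{Infinite Bottleneck Congestion Games}

Now let each player spread a demand over her sets of facilities.

\begin{definition}[Infinite bottleneck congestion game]
Player $i$ has a demand $d_i\ge0$ and chooses
$\xi_i\in\Delta_i=\{\xi_i\in\R_+^{X_i}:\sum_{A\in X_i}\xi_{i,A}=d_i\}$.
Let $\Delta=\Delta_1\times\dots\times\Delta_n$. She puts load
$\xi_i^f=\sum_{A\ni f}\xi_{i,A}$ on $f$, and \emph{uses} $f$ if
$\xi_i^f>0$. The cost of $f$ is $c_f(\ell_f(\xi))$, where
$\ell_f(\xi)=\sum_i\xi_i^f$ and $c_f:\R_+\to\R_+$ is non-decreasing.
With these costs, $\psi$ and $\pi$ are defined by \eqref{eq:costs},
and the game is $(N,\Delta,\pi)$.
\end{definition}

\begin{theorem}[{\cite[Theorem~6]{HKM09}}]\label{thm:split}
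Every infinite bottleneck congestion game has the LIP for $\pi$ and
for~$\psi$.
\end{theorem}

\begin{proof}
If no member of $S$ uses $f$ after a move of $S$, then the load of $f$
has not risen, and neither has its cost. With this in place of ``$f$
has gained no user'', the proof of Theorem~\ref{thm:main} applies word
for word.\qed
\end{proof}

The private costs may be discontinuous even when all $c_f$ are
continuous. For this reason, \cite[Theorem~8 and Corollary~9]{HKM09}
turns to the sorted vector of the pairs $(c_f,\ell_f)$ in order to
find an SNE. That vector need not attain a minimum
(Example~\ref{ex:pairs} in the appendix). But no substitute for $\pi$
is needed: a small change of the profile can make a player use more
facilities, never fewer, so $\pi$ is lower semicontinuous.

\begin{theorem}\label{thm:exist}
If all $c_f$ are lower semicontinuous, in particular if they are
continuous, then some profile minimizes $\pi$ with respect to $\prec$.
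Every such profile is an SNE.
\end{theorem}

The proof is in the appendix.

\subsection{Approximate SNE}

Without semicontinuity there may be no SNE (Example~\ref{ex:none}).
For $\alpha>0$, call a move of $S$ \emph{$\alpha$-improving} if it
lowers the cost of each member of $S$ by more than $\alpha$. An
\emph{$\alpha$-approximate SNE} is a profile at which no such move
starts. The next statement contains \cite[Theorem~9]{HKM09} and is
also proved in the appendix.

\begin{theorem}\label{thm:approx}
In an infinite bottleneck congestion game, every sequence of
consecutive $\alpha$-improving moves is finite. Hence an
$\alpha$-approximate SNE exists for every $\alpha>0$.
\end{theorem}

\section{Extensions}

The proof of Theorem~\ref{thm:main} uses the improvement of the
deviators only through the inequality
$\max_{j\in S}\pi_j(y)<\max_{j\in S}\pi_j(x)$. Both $\pi$ and $\psi$
therefore decrease along every move that lowers the highest cost in
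the coalition, even if some members lose. A profile that minimizes
$\pi$ with respect to $\prec$ is stable against these moves as well.

\appendix
\section*{Appendix}

\subsection*{Proof of Proposition~\ref{prop:equiv}}
\begin{proof}
A cycle can be traversed forever, so (i) implies (ii). Under (ii), the
number of profiles reachable from $x$ drops along every arc, which
gives (v) with $q=M=1$. Clearly (v) implies (iii). Subtracting its
minimum from a potential gives (iv) with $q=1$. Under (iv), a sequence
of improving moves cannot return to a profile, because $\prec$ is
transitive and irreflexive. This gives~(i).

The last assertion is proved as in~\cite{HKM09}. If $a\prec b$ and $r$
is the first position where $\tilde a$ and $\tilde b$ differ, then
$\sum_k b_k^M-\sum_k a_k^M\ge\tilde b_r^M-q\,\tilde a_r^M$, which is
positive for all large $M$. There are only finitely many improving
moves, so every large $M$ serves for all of them.\qed
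\end{proof}

\subsection*{Proof of Theorem~\ref{thm:exist}}
\begin{proof}
For $\theta\ge0$, the sets
\[
\{\pi_i>\theta\}=\bigcup_{f\in F}
\{\xi:\xi_i^f>0,\ c_f(\ell_f(\xi))>\theta\},
\qquad
\{\tilde\pi_r>\theta\}=\bigcup_{T\subseteq N,\,|T|=r}\
\bigcap_{i\in T}\{\pi_i>\theta\}
\]
are open in $\Delta$. So each $\tilde\pi_r$ is lower semicontinuous.
Put $K_0=\Delta$, and for $r=1,\dots,n$ let $K_r$ be the set of
minimizers of $\tilde\pi_r$ on $K_{r-1}$. By induction, every $K_r$ is
non-empty and compact. By construction, the profiles in $K_n$ minimize
$\pi$ with respect to $\prec$. By Theorem~\ref{thm:split}, no
improving move starts at a minimizer.\qed
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:approx}}
\begin{proof}
Replace each $c_f$ by $\lfloor c_f/\alpha\rfloor$. The result is an
infinite bottleneck congestion game with private costs
$\pi_i'=\lfloor\pi_i/\alpha\rfloor$, and every $\alpha$-improving move
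of the original game is an improving move of the new one. By
Theorem~\ref{thm:split}, a sequence of such moves never repeats a
value of $\pi'$. But $\pi'$ has only finitely many values, since its
entries are integers between $0$ and
$\max_f c_f(d_1+\dots+d_n)/\alpha$.\qed
\end{proof}

\subsection*{Examples~\ref{ex:pairs} and~\ref{ex:none}}

In both examples a single player splits her demand between $\{f\}$ and
$\{g\}$, and $u$ is the load on~$f$.

\begin{example}\label{ex:pairs}
Let the demand be $3/2$, and let $c_f(\ell)=\min\{\ell,1\}$ and
$c_g(\ell)=1$. Order the pairs (cost, load) lexicographically. The
larger of the two pairs is $(1,3/2-u)$ if $u<1$, and $(1,u)$ if
$u\ge1$. Its infimum $(1,1/2)$ is not attained. So the sorted vector
of pairs has no minimum, although the costs are continuous.
\end{example}

\begin{example}\label{ex:none}
Let the demand be $3$. Let $c_g(\ell)=\ell$, and let $c_f(\ell)$ be
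$0$ for $\ell<1$ and $3$ for $\ell\ge1$. The player pays $3-u$ if
$u<1$, and $3$ otherwise. The infimum $2$ is not attained, so she can
always improve.
\end{example}

\end{document}
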